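\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}

\begin{document}

\title[Strong Lefschetz manifolds with non-Lefschetz quotients]
{Elementary examples of strong Lefschetz circle manifolds with a
non-Lefschetz symplectic quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Lin's theorem that there are infinitely many
compact Hamiltonian circle manifolds of dimension six which are strong
Lefschetz, have a non-Lefschetz symplectic quotient, and do not have the
homotopy type of a compact K\"ahler manifold. The original proof rests on
Gompf's realization of finitely presentable groups by symplectic
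four-manifolds. We use instead one explicit two-form on a surface bundle over
a surface. The same formula yields Lin's companion theorem on fixed point
submanifolds.
\end{abstract}

\maketitle

\section{Introduction}

A compact symplectic manifold $(M,\omega)$ of dimension $2m$ is called strong
Lefschetz if the maps on real cohomology
\[
L^k_{[\omega]}:H^{m-k}(M)\rightarrow H^{m+k}(M),\qquad
x\mapsto x\wedge[\omega]^k,\qquad 0\leq k\leq m,
\]
are all onto, and non-Lefschetz otherwise. By Poincar\'e duality one may
equally ask that they be injective. According to Mathieu \cite{Ma}, this is
exactly the condition under which each cohomology class contains a form that
is harmonic in the sense of Brylinski \cite{Br}.

Compact K\"ahler manifolds are strong Lefschetz, and hence so are their smooth
K\"ahler quotients. Ono and Sjamaar asked whether symplectic quotients inherit
the property in general. Lin \cite{Lin} showed that they do not. He found
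infinitely many topologically distinct compact Hamiltonian circle manifolds of
dimension six which are strong Lefschetz, have a non-Lefschetz quotient, and
are not homotopy equivalent to any compact K\"ahler manifold. The purpose of
this paper is to give a short proof of that result, which is Theorem
\ref{main} below.

Lin's manifolds are sphere bundles over four-manifolds, modelled on examples
of Karshon \cite{Ka} and McDuff \cite{Mc}. The difficulty lies in the base,
which has to carry a non-Lefschetz symplectic form that can be deformed into a
strong Lefschetz one. Following Yan \cite{Yan}, Lin obtains the base from a
theorem of Gompf \cite{Go}, proved by symplectic sums with elliptic surfaces:
every finitely presentable group is the fundamental group of a closed
symplectic four-manifold whose Lefschetz map on $H^1$ vanishes. A suitable
group is then selected by means of group cohomology and a theorem of Johnson
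and Rees \cite{JR}. We know of no other proof. The extension to nonabelian
group actions by Chiang and Xia \cite{CX} also starts from Gompf's manifolds.

The idea of our proof is as follows. Take two disjoint handles $F_1,F_2$ in a
surface $F$ and two disjoint handles $B_1,B_2$ in a surface $B$. On each of the
four disjoint sets $F_i\times B_j$ place the product of a closed one-form on
$F$ and a closed one-form on $B$. The sum $\Gamma$ of these four products
satisfies $\Gamma\wedge\Gamma=0$ at every point. If $\sigma_F$ and $\sigma_B$
are area forms, it follows that
\[
\sigma_F+t\sigma_B+\Gamma
\]
is symplectic for \emph{every} $t>0$. For the right choice of one-forms, a
$4\times4$ eigenvalue computation shows that it is non-Lefschetz precisely
when $t=1$. To rule out K\"ahler structures, we twist the product $F\times B$
in a third handle of $F$, where $\Gamma$ vanishes. We then pass to a sphere
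bundle as Lin does. This step also becomes shorter, because
$\sigma_B\wedge\sigma_B=0$ and no parameter has to be small or generic. Beyond
basic topology, the proof uses only the Leray--Hirsch theorem and the fact that
compact K\"ahler manifolds have even first Betti number.

Several ingredients have precedents. The summands of $\Gamma$ are Thom forms of
disjoint Lagrangian tori, each a product of two curves. Such tori are familiar
as sites for surgery \cite{Go,FPS}, and adding Thom forms of \emph{symplectic}
surfaces is the inflation of Lalonde and McDuff \cite{LM}. The use of unipotent
monodromy to make a Betti number odd is due to Thurston \cite{Th}, and finite
covers serve to exclude K\"ahler structures in \cite{JR,Lin}. Endo and
Kotschick \cite{EK} computed the Lefschetz pairing of certain surface bundles
over the torus, for forms without the term $\Gamma$.

Section \ref{four} constructs the four-manifolds and determines their
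Lefschetz maps. Section \ref{group} shows that their fundamental groups are not
K\"ahler. Section \ref{six} builds the circle manifolds and proves the theorems
on quotients and on fixed point submanifolds.

\section{Symplectic four-manifolds with an explicit family of forms}
\label{four}

In this section we construct the manifolds which will occur as symplectic
quotients in Section \ref{six}.

Let $F$ and $B$ be closed connected oriented surfaces of genus $3$ and
$g\geq2$ respectively, with area forms $\sigma_F$ and $\sigma_B$ of total area
one. For closed one-forms on either surface write
$\langle x,y\rangle=\int x\wedge y$. By a handle we mean an embedded torus with
an open disc removed. Choose disjoint handles $F_1,F_2,F_3\subset F$ and
disjoint handles $B_1,B_2\subset B$. Each handle contains two simple closed
curves which cross once. Taking their Poincar\'e duals, we obtain for $i=1,2$
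closed one-forms $\alpha_{i1},\alpha_{i2}$ supported in $F_i$ and
$\beta_{i1},\beta_{i2}$ supported in $B_i$ such that
\[
\langle\alpha_{i1},\alpha_{i2}\rangle=\langle\beta_{i1},\beta_{i2}\rangle=1.
\]
Let $V$ be the span of the four forms $\alpha_{ij}$. The pairing
$\langle\,,\rangle$ is non-degenerate on $V$ and on $H^1(B)$.

Let $\phi$ be an area-preserving diffeomorphism of $F$, supported in $F_3$,
which acts on $H_1(F_3;\Z)=\Z^2$ by
\[
A=\begin{pmatrix}-1&1\\0&-1\end{pmatrix}.
\]
One can take a product of Dehn twists along the two curves in $F_3$ and their
inverses. Indeed, these twists act by the elementary matrices which generate
$SL(2,\Z)$, and each has the area-preserving model $(x,y)\mapsto(x+f(y),y)$ on
an annulus where $\sigma_F=dx\wedge dy$. Choose a connected infinite cyclic
covering $\widetilde B\rightarrow B$ and set
\[
N=(F\times\widetilde B)/\Z,
\]
where $1\in\Z$ acts by $\phi$ on $F$ and by a generating deck transformation on
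$\widetilde B$. This is a closed four-manifold, fibred over $B$ with fibre $F$.

The forms $\sigma_F$ and $\alpha_{ij}$ are $\phi$-invariant, so they define
closed forms on $N$. Here and below we omit pullbacks from the notation. If
$\mu$ is a $\phi$-invariant two-form on $F$ and $\nu$ is a two-form on $B$,
integration over the fibre gives
\begin{equation}\label{fubini}
\int_N\mu\wedge\nu=\int_F\mu\,\int_B\nu.
\end{equation}

\begin{lemma}\label{first}
We have $H^1(N)=V\oplus H^1(B)$. In particular $b_1(N)=2g+4$.
\end{lemma}

\begin{proof}
A fixed point of $\phi$ gives a section of $N\rightarrow B$, so that
$\pi_1(N)=\pi_1(F)\rtimes\pi_1(B)$, where $\pi_1(B)$ acts through the powers of
$\phi$. Abelianizing, we get
\begin{equation}\label{betti}
b_1(N)=b_1(B)+\dim\operatorname{coker}
\bigl(\phi_*-1:H_1(F;\R)\rightarrow H_1(F;\R)\bigr).
\end{equation}
Since $\phi_*=I_4\oplus A$ and $\det(A-I)\neq0$, this equals $2g+4$. The
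natural map $V\oplus H^1(B)\rightarrow H^1(N)$ is injective, as one sees by
restricting first to a fibre and then to the section. By dimension it is an
isomorphism.
\end{proof}

Now define closed two-forms on $N$ by
\[
\Gamma=\sum_{i,j=1}^2\alpha_{ij}\wedge\beta_{ji},\qquad
\omega_t=\sigma_F+t\sigma_B+\Gamma.
\]

\begin{proposition}\label{family}
The form $\omega_t$ is symplectic for every $t>0$. For such $t$, the manifold
$(N,\omega_t)$ is strong Lefschetz if and only if $t\neq1$.
\end{proposition}

\begin{proof}
The summand $\alpha_{ij}\wedge\beta_{ji}$ vanishes unless the fibre coordinate
lies in $F_i$ and the base point lies in $B_j$. Thus the four summands of
$\Gamma$ have disjoint supports. Each has square zero, being a product of
one-forms, so $\Gamma\wedge\Gamma=0$. Moreover
$\Gamma\wedge\sigma_F=\Gamma\wedge\sigma_B=0$, since three-forms on a surface
vanish. Hence
\[
\omega_t\wedge\omega_t=2t\,\sigma_F\wedge\sigma_B,
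\]
which proves the first assertion.

In dimension four only the map $L_{[\omega_t]}:H^1(N)\rightarrow H^3(N)$ is in
question. By Poincar\'e duality its kernel is the radical of the skew form
$Q(x,y)=\int_Nx\wedge y\wedge\omega_t$. For $a,a'\in V$ and $b,b'\in H^1(B)$,
formula \eqref{fubini} gives
\begin{gather*}
Q(a,a')=t\langle a,a'\rangle,\qquad Q(b,b')=\langle b,b'\rangle,\\
Q(a,b)=-\sum_{i,j}\langle a,\alpha_{ij}\rangle\langle b,\beta_{ji}\rangle.
\end{gather*}
Define $S:V\rightarrow H^1(B)$ and $T:H^1(B)\rightarrow V$ by
\[
Sa=\sum_{i,j}\langle\alpha_{ij},a\rangle\beta_{ji},\qquad
Tb=\sum_{i,j}\langle b,\beta_{ji}\rangle\alpha_{ij}.
\]
The three formulas for $Q$ then combine to
\[
Q(a+b,a'+b')=\langle ta-Tb,a'\rangle+\langle b-Sa,b'\rangle.
\]
By Lemma \ref{first}, the radical therefore consists of the classes $a+Sa$ with
$a\in V$ and $TSa=ta$. Applying first $S$ and then $T$, we find
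\begin{align*}
\alpha_{11}&\mapsto-\beta_{21}\mapsto-\alpha_{22},&
\alpha_{12}&\mapsto\beta_{11}\mapsto\alpha_{21},\\
\alpha_{22}&\mapsto\beta_{12}\mapsto-\alpha_{11},&
\alpha_{21}&\mapsto-\beta_{22}\mapsto\alpha_{12}.
\end{align*}
So $TS$ is an involution which fixes $\alpha_{12}+\alpha_{21}$. A positive
number $t$ is thus an eigenvalue of $TS$ if and only if $t=1$.
\end{proof}

\begin{example}
The twist $\phi$ plays no part in this computation. If $F$ and $B$ both have
genus two and $N=F\times B$, then $H^1(N)=V\oplus H^1(B)$ by the K\"unneth
formula, and the same proof shows that $\omega_1$ is non-Lefschetz. The
symplectic forms $\sigma_F+\sigma_B+\lambda\Gamma$, $0\leq\lambda\leq1$, join
it to a K\"ahler form. Cho \cite{Cho} found simply connected examples of this
phenomenon in dimension six.
\end{example}

\section{A remark on the fundamental groups of these four-manifolds}
\label{group}

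We return to the twisted bundle $N$. The matrix $A$ was chosen so that $1$ is
not an eigenvalue of $A$, while $A^2$ fixes exactly a line. The second property
has the following consequence.

\begin{lemma}\label{nonkahler}
No compact K\"ahler manifold has fundamental group isomorphic to $\pi_1(N)$.
\end{lemma}

\begin{proof}
The double cover $N'=(F\times\widetilde B)/2\Z$ of $N$ is obtained by the same
construction from $\phi^2$ and the surface $\widetilde B/2\Z$, which has genus
$2g-1$. Since $A^2-I$ has rank one, formula \eqref{betti} applied to $N'$ gives
\[
b_1(N')=(4g-2)+5=4g+3.
\]
The first Betti number depends only on the fundamental group. A compact
K\"ahler manifold with fundamental group $\pi_1(N)$ would therefore have a
double cover with odd first Betti number. That cover would again be compact
K\"ahler, contradicting the Hodge decomposition.
\end{proof}

\section{Examples in which reduction destroys the strong Lefschetz property}
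\label{six}

We first recall the case of the Leray--Hirsch theorem that we need; see
\cite[\S5]{BT}.

\begin{theorem}[Leray--Hirsch]\label{LH}
Let $M\rightarrow N$ be an $S^2$-bundle over a compact manifold, and suppose
that $u\in H^2(M)$ is non-zero on each fibre. Then $H^*(M)$ is a free
$H^*(N)$-module with basis $1,u$.
\end{theorem}

The next proposition assembles the manifolds $(N,\omega_t)$ of Proposition
\ref{family}, for $s-1\leq t\leq s+1$, into a Hamiltonian circle manifold. As
in \cite{Lin}, the tool is the minimal coupling of Sternberg \cite{St} and
Weinstein \cite{We}. Part (2) is an instance of a general criterion of Cho
\cite{Cho}, but here it is quickly checked by hand.

\begin{proposition}\label{bundle}
There are an $S^2$-bundle $M\rightarrow N$, a circle action on $M$ and a
function $h:M\rightarrow[-1,1]$ such that, for each $s>1$, some symplectic form
$\Omega_s$ on $M$ has the following properties.
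\begin{enumerate}
\item The action is Hamiltonian with moment map $h$. For $|r|<1$ it is free on
$h^{-1}(r)$, and the symplectic quotient at $r$ is $(N,\omega_{s+r})$. The
fixed point submanifolds are $(N,\omega_{s-1})$ and $(N,\omega_{s+1})$.
\item The manifold $(M,\Omega_s)$ is strong Lefschetz.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $S^1=\R/\Z$. Since $[\sigma_B]$ is integral, there is a principal circle
bundle $P\rightarrow N$ with a connection form $\Theta$ such that
$d\Theta=\sigma_B$. On the unit sphere $S^2=\{x^2+y^2+h^2=1\}$ let
$\theta\in\R/\Z$ be the longitude, and let $S^1$ act by translating $\theta$.
The form $d\theta\wedge dh$ extends over the poles as an area form, and
$(1-h^2)\,d\theta=(x\,dy-y\,dx)/2\pi$ also extends smoothly.

Let $M$ be the quotient of $P\times S^2$ by the diagonal action. The function
$h$ and the rotations of $S^2$ descend to $M$. Away from the poles so does the
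one-form $\psi=\Theta-d\theta$. The form
\[
\eta=d(h\Theta)+d\theta\wedge dh
\]
is smooth and closed on all of $P\times S^2$, and away from the poles
\begin{equation}\label{eta}
\eta=h\sigma_B+dh\wedge\psi.
\end{equation}
So $\eta$ is basic on a dense open set, hence everywhere, and it descends to
$M$. Put
\[
\Omega_s=\omega_s+\eta.
\]

(1) Identify the tangent space of $M$ at $[p,z]$ with
$\ker\Theta_p\oplus T_zS^2$. On this space $\Omega_s$ is the direct sum of
$\omega_{s+h(z)}$ and the area form $d\theta\wedge dh$. Since $s+h>0$, it is
non-degenerate by Proposition \ref{family}. The same description shows that
$\iota_{\partial/\partial\theta}\Omega_s=dh$, and that $\Omega_s$ restricts on
$h^{-1}(r)$ to the pullback of $\omega_{s+r}$. For $|r|<1$ this level set is a
principal circle bundle over $N$. The levels $r=\pm1$ are sections of
$M\rightarrow N$, and together they form the fixed point set.

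(2) Let $u=[\eta]$ and $w=[\omega_s]$, so that $[\Omega_s]=w+u$. From
\eqref{eta}, $d\psi=\sigma_B$ and $\sigma_B\wedge\sigma_B=0$ we get
\[
\eta\wedge\eta=2h\,dh\wedge\psi\wedge\sigma_B
=d\bigl((h^2-1)\psi\wedge\sigma_B\bigr).
\]
The form $(h^2-1)\psi$ is smooth on all of $M$, so $u^2=0$. The Lefschetz maps
on $H^0(M)$ and $H^3(M)$ are automatically injective. We check the other two
using Theorem \ref{LH}.

Let $a\in H^1(M)=H^1(N)$. Since $w^2a\in H^5(N)=0$, we have
\[
(w+u)^2a=2wa\,u.
\]
If this vanishes, then $wa=0$ in $H^3(N)$. As $s>1$, Proposition \ref{family}
gives $a=0$.

A class in $H^2(M)$ has the form $c+ku$ with $c\in H^2(N)$ and $k\in\R$, and
\[
(w+u)(c+ku)=wc+(c+kw)u.
\]
If this vanishes, then $c=-kw$ and $kw^2=0$. Since $w^2\neq0$, we conclude that
$k=0$ and $c=0$.
\end{proof}

Lin's main theorem now follows by choosing $s$.

\begin{theorem}\label{main}
There are infinitely many compact Hamiltonian $S^1$-manifolds of dimension six,
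no two of them homotopy equivalent, each of which
\begin{enumerate}
\item is strong Lefschetz,
\item has a non-Lefschetz symplectic quotient, taken at a regular level on
which the action is free,
\item is not homotopy equivalent to a compact K\"ahler manifold.
\end{enumerate}
\end{theorem}

\begin{proof}
For each genus $g\geq2$ take the manifold $(M,\Omega_{3/2})$ of Proposition
\ref{bundle}. It is strong Lefschetz. Its quotient at the level $-1/2$ is
$(N,\omega_1)$, which is non-Lefschetz by Proposition \ref{family}. Since the
fibre $S^2$ is simply connected, $\pi_1(M)=\pi_1(N)$, and (3) follows from
Lemma \ref{nonkahler}. Finally $b_1(M)=2g+4$ by Lemma \ref{first}, so different
values of $g$ give different homotopy types.
\end{proof}

If we take $s=2$ instead, then $(N,\omega_1)$ appears as the fixed point
submanifold $h^{-1}(-1)$, and the rest of the argument is unchanged. This
proves the companion result of \cite{Lin}.

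\begin{theorem}
There are infinitely many compact Hamiltonian $S^1$-manifolds of dimension six,
no two of them homotopy equivalent, each of which
\begin{enumerate}
\item is strong Lefschetz,
\item has a non-Lefschetz fixed point submanifold,
\item is not homotopy equivalent to a compact K\"ahler manifold.
\end{enumerate}
\end{theorem}

\end{document}
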